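\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\allowdisplaybreaks
\setlist[enumerate,1]{leftmargin=*, label={\normalfont(\roman*)}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ttw}{\widetilde{t}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bL}{\mathbf{l}}
\newcommand{\bM}{\mathbf{m}}
\newcommand{\pe}{\mathsf{e}}
\newcommand{\po}{\mathsf{o}}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\wwt}{wt}
\DeclareMathOperator{\ddp}{dp}

\begin{document}

\title[Galois descent for M$t$V's beyond maximal height]{An explicit Galois descent for\\ multiple $t$-values beyond maximal height}
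\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charlton, Hoffman and Sato expressed the multiple $t$-values with no entry $1$ explicitly through multiple zeta values. We give an explicit descent for every multiple $t$-half value in which each entry $1$ is preceded by an odd number of even entries. We show that, motivically, every other parity pattern contains a value which does not descend. We deduce explicit descents for three infinite families of ordinary multiple $t$-values containing a $1$. The proof rests on a difference equation for Mellin transforms of iterated integrals.
\end{abstract}

\maketitle

\section{Introduction}

An index $\bk=(k_1,\ldots,k_d)$ of positive integers has weight $\wwt(\bk)=k_1+\cdots+k_d$ and depth $\ddp(\bk)=d$. It is \emph{admissible} if $d\geq1$ and $k_d\geq2$, and it has \emph{maximal height} if no entry equals $1$. We write $\{a\}^n$ for $n$ copies of a string $a$. To an admissible index one attaches the series
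\[
\zeta(\bk)=\sum_{\substack{0<n_1<\cdots<n_d\\ n_i\in\Z}}\frac{1}{n_1^{k_1}\cdots n_d^{k_d}}\,,\qquad
\ttw(\bk)=\sum_{\substack{0<n_1<\cdots<n_d\\ n_i\in\frac12+\Z}}\frac{1}{n_1^{k_1}\cdots n_d^{k_d}}\,.
\]
The first is a \emph{multiple zeta value} (MZV). The second is $2^{\wwt(\bk)}$ times Hoffman's \emph{multiple $t$-value} (M$t$V) \cite{Hoffman}. Both are taken to be $1$ on the empty index, and both are extended linearly to formal combinations of indices.

An M$t$V is a combination of alternating MZV's, so it is a period of level $2$. It is said to \emph{descend} if it is a $\Q$-linear combination of classical MZV's. Murakami \cite{Murakami} proved, with the motivic criterion of Glanois \cite{GlanoisBasis}, that all M$t$V's of maximal height descend. That method yields no formula. One was found recently, in terms of the zeta-half values $\zeta^\sharp$ and the block decomposition $\bl$, both of which we recall below.

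\begin{Thm}[Charlton--Hoffman--Sato, Theorem 1.4, \cite{CHS}]\label{thm:chs}
If $k_1,\ldots,k_d\geq2$, then
\[
\ttw(k_1,\ldots,k_d)=\zeta(k_1,\ldots,k_d)+\sum_{i=1}^d(-1)^{i-1}\zeta(k_{i+1},\ldots,k_d)\,\zeta^\sharp(\bl(k_i,\ldots,k_1))\,.
\]
\end{Thm}

Some restriction on the entries $1$ is unavoidable, since $\ttw(1,2)$ involves $\pi^2\log2$ (see \cite[Remark 1.6]{CHS}). However, maximal height is far from necessary. Charlton \cite{Charlton} evaluated $\ttw(\{2\}^m,1,\{2\}^n)$, and showed motivically that $\ttw(\{2\}^m,1,\{2\}^n,2j+1,\{2\}^l)$ descends for $m,j\geq1$. Xu and Zhao \cite[Theorem 1.6]{XZ} extended the latter result to the three families
\begin{equation}\label{eqn:xz}
\ttw(\{a\}^n,1,\bc)\,,\qquad \ttw(a,b,a,1,\bc)\,,\qquad \ttw(2,1,3,2,1,\bc)\,,
\end{equation}
where $a,b$ are even, $n\geq1$, and $\bc$ is non-empty of maximal height. These descents are again non-explicit. Our main result, Theorem~\ref{thm:desc}, is an explicit descent which allows arbitrarily many entries $1$. It covers all values of maximal height, and it leads to formulas for the first two families in \eqref{eqn:xz}.

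\subsection*{Half values}
Write $\bM\preceq\bk$ if $\bM$ arises from $\bk$ by changing some (possibly none) of the commas into plus signs. Define the combination $\bk^\sharp$ by the first formula below; the second is its inverse.
\begin{equation}\label{eqn:sharp}
\bk^\sharp\coloneqq\sum_{\bM\preceq\bk}2^{\ddp(\bM)}\,\bM\,,\qquad
\bk=2^{-\ddp(\bk)}\sum_{\bM\preceq\bk}(-1)^{\ddp(\bk)-\ddp(\bM)}\,\bM^\sharp\,.
\end{equation}
Put $\zeta^\sharp(\bk)\coloneqq\zeta(\bk^\sharp)$ and $t^\sharp(\bk)\coloneqq\ttw(\bk^\sharp)$. Thus
\[
t^\sharp(\bk)=\sum_{\substack{0<n_1\leq\cdots\leq n_d\\ n_i\in\frac12+\Z}}\frac{2^{\#\{n_1,\ldots,n_d\}}}{n_1^{k_1}\cdots n_d^{k_d}}\,,
\]
and $\zeta^\sharp(\bk)$ is the same sum over integers. Up to powers of $2$, these are the values at $r=\frac12$ of Yamamoto's interpolation \cite{Yamamoto}; our $\zeta^\sharp$ is written $\widetilde\zeta^{1/2}$ in \cite{CHS}. We shall also meet MZV's whose index ends in a single $1$. These are shuffle regularized with $\zeta(1)=0$, so that for instance $\zeta(2,1)=-2\zeta(3)$.

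\subsection*{Good indices and their factorization}
Call an index \emph{good} if each of its entries $1$ has an odd number of even entries to its left. Indices of maximal height are good, and so is $(3,2,1,1,3,1,4)$.

In two non-commuting letters $p,q$, put
\[
w(\bk)\coloneqq qp^{k_1-1}\cdots qp^{k_d-1}\,,\qquad x_1\coloneqq q\,,\qquad x_l\coloneqq pq^{l-2}p\quad(l\geq2)\,,
\]
and write $x_\bL=x_{l_1}\cdots x_{l_r}$ for an index $\bL=(l_1,\ldots,l_r)$. By pairing off the letters $p$ from the left, every word can be written uniquely as $x_\bL$ or as $x_\bL\,pq^j$. For example,
\[
w(3,2,1,1,3,1,4)=q\cdot pp\cdot q\cdot pqqqp\cdot pqqp\cdot pp=x_1x_2x_1x_5x_4x_2\,.
\]
Call $\bL$ \emph{reduced} if no two consecutive entries equal $1$. In $w(\bk)$, the number of letters $p$ before the $j$-th letter $q$ has the same parity as the number of even entries among $k_1,\ldots,k_{j-1}$. Hence an admissible $\bk$ has $w(\bk)=x_\bL$ or $w(\bk)=x_\bL\,p$, according as its number of even entries is even or odd. In both cases $\bk$ is good exactly when $\bL$ is reduced.

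For non-empty $\bL$, let $\bl'(\bL)$ be the index whose word $w(\bl'(\bL))$ is $x_\bL$ with its first letter replaced by $q$. When $\bL$ has maximal height this is the block decomposition $\bl(\bL)$ of Theorem~\ref{thm:chs}. For reduced $\bL$ define
\[
\lambda(\bL)\coloneqq\begin{cases}\phantom{-}\zeta^\sharp(\bl'(\bL))&\text{if $l_1=1$,}\\-\zeta^\sharp(\bl'(\bL))&\text{if $l_1\geq2$,}\end{cases}
\qquad
\lambda^\dagger(l_1,\ldots,l_r)\coloneqq\sum_{\bM\preceq(l_r,\ldots,l_1)}(-1)^{\ddp(\bM)}\lambda(\bM)\,,
\]
with $\lambda(\varnothing)=\lambda^\dagger(\varnothing)=1$. These numbers are integer combinations of MZV's.

\subsection*{Generating series}
Let $\mathcal R=\C\langle\!\langle x_1,x_2,\ldots\rangle\!\rangle/(x_1^2)$, whose elements are the formal series in the $x_\bL$ with $\bL$ reduced. We continue to write $q$ for $x_1$. Let $S$ be the continuous $\C$-linear anti-automorphism of $\mathcal R$ given by
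\begin{equation}\label{eqn:S}
S(x_l)=-\sum_{\wwt(\bM)=l}x_\bM\,.
\end{equation}
It is well defined because $S(q)=-q$. Summing over reduced $\bL$, we have
\[
\Lambda\coloneqq\sum_\bL\lambda(\bL)\,x_\bL\,,\qquad S(\Lambda)=\sum_\bL\lambda^\dagger(\bL)\,x_\bL\,.
\]
Summing over good admissible $\bk$, we also put
\[
T_{\mathrm{ev}}\coloneqq\sum_{w(\bk)=x_\bL}t^\sharp(\bk)\,x_\bL\,,\qquad
T_{\mathrm{od}}\coloneqq\sum_{w(\bk)=x_\bL p}t^\sharp(\bk)\,x_\bL\,.
\]
Our first result determines both series from $\Lambda$.

\begin{Thm}[Norm formula]\label{thm:norm}
In $\mathcal R$ we have
\[
(1+T_{\mathrm{ev}})\,q=S(\Lambda)\,\Lambda\,q\,,\qquad T_{\mathrm{od}}=\pi^2\,q\,S(\Lambda)\,.
\]
\end{Thm}

No word of $T_{\mathrm{ev}}$ ends in $x_1$, so nothing is lost in the multiplication by $q$. Comparing coefficients therefore gives the following.

\begin{Thm}[Galois descent]\label{thm:desc}
Let $\bk$ be an admissible index in which every entry $1$ is preceded by an odd number of even entries.
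\begin{enumerate}
\item If $\bk$ has an even number of even entries, write $w(\bk)=x_{l_1}\cdots x_{l_r}$. Then
\[
t^\sharp(\bk)=\sum_{i=0}^r\lambda^\dagger(l_1,\ldots,l_i)\,\lambda(l_{i+1},\ldots,l_r)\,.
\]
\item If $\bk$ has an odd number of even entries, write $w(\bk)=q\,x_{l_1}\cdots x_{l_r}\,p$. Then
\[
t^\sharp(\bk)=\pi^2\,\lambda^\dagger(l_1,\ldots,l_r)\,.
\]
\end{enumerate}
In particular $t^\sharp(\bk)$ is an explicit integer combination of multiple zeta values.
\end{Thm}

For example, $w(2,1,2)=x_1x_4$ and $\lambda(1)=0$, so
\[
t^\sharp(2,1,2)=\lambda(1,4)+\lambda(4,1)-\lambda(5)=\zeta^\sharp(2,1,2)-\zeta^\sharp(1,1,2,1)+\zeta^\sharp(1,1,1,2)\,.
\]
The three zeta-half values equal $34\zeta(5)-12\zeta(2)\zeta(3)$, $-60\zeta(5)-12\zeta(2)\zeta(3)$ and $30\zeta(5)$, which gives $t^\sharp(2,1,2)=124\zeta(5)$.

By \eqref{eqn:sharp}, Theorem~\ref{thm:desc} gives an explicit descent for every value in Theorem~\ref{thm:chs}. Its range is exponentially larger. Counted by weight, the admissible indices of maximal height have generating function $z^2/(1-z-z^2)$. Counting reduced words shows that the good ones have generating function $z^2/(1-z-z^2-z^3)$.

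For ordinary M$t$V's containing a $1$ we obtain the following.

\begin{Thm}[M$t$V's with an entry $1$]\label{thm:ord}
Let $a,b$ be positive even integers, let $n\geq1$, and let $\bc$ be a non-empty index of maximal height. Then
\[
\ttw(\{a\}^n,1,\bc)\,,\qquad \ttw(\{a\}^n,b,\{a\}^n,1,\bc)\,,\qquad \ttw(\{a,b\}^n,a,1,\bc)
\]
have explicit expressions in multiple zeta values. They are given by \eqref{eqn:transfer} and \eqref{eqn:Sigma}--\eqref{eqn:fam3} below, together with Theorem~\ref{thm:desc}.
\end{Thm}

This includes Charlton's family and the first two families in \eqref{eqn:xz}.

Finally, we show that the parity hypothesis cannot be relaxed. The \emph{pattern} of an index is obtained by replacing each even entry by the symbol $\pe$ and each odd entry $\geq3$ by $\po$, keeping the entries $1$. Whether an index is good depends only on its pattern. As usual, non-descent is stated for the motivic values $\ttw^{\,\mot}$; the statement for real numbers would follow from the period conjecture.

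\begin{Thm}[Sharpness]\label{thm:sharp}\leavevmode
\begin{enumerate}
\item For every admissible pattern which is not good, there is an index $\bk$ with that pattern such that $\ttw^{\,\mot}(\bk^\sharp)$ is not a combination of motivic MZV's.
\item Let $\bk$ be admissible with no entry $1$ after the third position, for instance of depth $\leq4$. If $\ttw^{\,\mot}(\bk)$ is a combination of motivic MZV's, then $\bk$ has maximal height or occurs in Theorem~\ref{thm:ord}.
\end{enumerate}
\end{Thm}

In depth $\leq3$, the classification in (ii) is due to Xu and Zhao \cite{XZ,XZmixed}.

\begin{Rem}[Sources of the method]
The passage from $\bL$ to $x_\bL$ in maximal height, and the quadratic change of variable in Section~\ref{sec:mellin}, come from \cite{HS,CHS}. Our Mellin transforms are close relatives of the iterated beta integrals of Hirose and Sato \cite{HS}. Modulo $x_1$, their difference equation is a form of the recursion behind Zhao's two-one theorem \cite{Zhao}. The new step is to retain $x_1$, subject only to $x_1^2=0$, and to pair the solution with its image under $S$. The factor $\pi^2$ in Theorem~\ref{thm:desc}(ii) is to be expected from the symmetry theorem of Charlton and Hoffman \cite{CH}, and the sums $\Sigma$ in Section~\ref{sec:families} are the ones occurring in that theorem.
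\end{Rem}

\begin{Rem}[What remains open]
One would like a closed formula for every M$t$V which descends, and we do not achieve this. Theorem~\ref{thm:sharp}(i) concerns patterns, and special indices in a pattern that is not good can still descend, as Section~\ref{sec:transfer} shows. We have no complete list of the descending M$t$V's in depth $\geq5$. We also have no formula for the third family in \eqref{eqn:xz}.
\end{Rem}

Section~\ref{sec:app} contains some evaluations and deduces Theorem~\ref{thm:ord} from Theorem~\ref{thm:desc}. Section~\ref{sec:mellin} sets up the iterated integrals and their Mellin transforms. We prove Theorem~\ref{thm:norm} in Section~\ref{sec:proof}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. Motivic methods are used only in the last section.

\section{Applications to evaluations and to multiple $t$-values}\label{sec:app}

\subsection{Values with a long string of ones}
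The indices $(2,\{1\}^n,2)$, $(2,\{1\}^n,3)$ and $(2,\{1\}^n,2,2)$ are good. Their words are $x_1x_{n+3}$, $qx_{n+3}p$ and $qx_{n+3}x_1p$. Theorem~\ref{thm:desc} therefore specializes as follows.

\begin{Prop}
For $n\geq0$,
\begin{align*}
t^\sharp(2,\{1\}^n,2)&=\zeta^\sharp(2,\{1\}^n,2)-\zeta^\sharp(\{1\}^{n+1},2,1)+\zeta^\sharp(\{1\}^{n+2},2)\,,\\
t^\sharp(2,\{1\}^n,3)&=\pi^2\,\zeta^\sharp(\{1\}^{n+1},2)\,,\\
t^\sharp(2,\{1\}^n,2,2)&=\pi^2\big(\zeta^\sharp(2,\{1\}^n,2)+\zeta^\sharp(\{1\}^{n+2},2)\big)\,.
\end{align*}
\end{Prop}

The first of these families has been evaluated by hypergeometric methods; see \cite{CH,AC}. As a check, Theorem~\ref{thm:desc} gives $t^\sharp(2,3)=6\pi^2\zeta(3)$ and $t^\sharp(3,2)=8\pi^2\zeta(3)$. Since $t^\sharp(5)=62\zeta(5)$, we get from \eqref{eqn:sharp} that
\[
\ttw(2,1,2)=\tfrac18\big(t^\sharp(2,1,2)-t^\sharp(3,2)-t^\sharp(2,3)+t^\sharp(5)\big)=\tfrac{93}{4}\zeta(5)-\tfrac74\pi^2\zeta(3)\,,
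\]
which is the known value \cite{Hoffman}.

\subsection{Moving a stuffle factor past an entry $1$}\label{sec:transfer}
Let $\mathfrak h$ be the $\Q$-span of the indices of maximal height, including the empty one, with the stuffle product $*$. Concatenation of indices is extended multilinearly. With $\bk^\star\coloneqq\sum_{\bM\preceq\bk}\bM$, the antipode identity \cite{HI} reads
\begin{equation}\label{eqn:antipode}
\sum_{i=0}^d(-1)^i(k_i,\ldots,k_1)^\star*(k_{i+1},\ldots,k_d)=0\qquad(d\geq1)\,.
\end{equation}
Let $\mathfrak h^-\subset\mathfrak h$ be the span of the $\ba^\sharp$, where $\ba$ has maximal height and an odd number of even entries. Let $\mathfrak G$ be the span of the $\bk^\sharp$ with $\bk$ good and admissible. When an element of $\mathfrak G$ is rewritten by \eqref{eqn:sharp}, only good indices survive, so Theorem~\ref{thm:desc} evaluates $\ttw$ on all of $\mathfrak G$.

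\begin{Prop}\label{prop:transfer}
Let $F\in\mathfrak h^-$, and let $\bh=(h_1,\ldots,h_m)$ and $\bc\neq\varnothing$ have maximal height. Then
\begin{equation}\label{eqn:transfer}
\ttw(F*\bh,1,\bc)=\sum_{0\leq i\leq j\leq m}(-1)^{m-i}\,\ttw(h_1,\ldots,h_i)\;\ttw\big(F,\,1+h_{j+1}+\cdots+h_m,\,(h_j,\ldots,h_{i+1})^\star*\bc\big)\,,
\end{equation}
and every non-empty argument on the right lies in $\mathfrak G$. Hence $\ttw(G,1,\bc)$ has an explicit descent for each $G$ in the ideal of $\mathfrak h$ generated by $\mathfrak h^-$.
\end{Prop}

\begin{proof}
For a half-integer $n>0$, write $\ttw_{<n}$, $\ttw_{\geq n}$, $\ttw_{>n}$ for the series $\ttw$ with all variables restricted to the indicated range. These maps respect the stuffle product. So the left side of \eqref{eqn:transfer} is
\[
\sum_n\ttw_{<n}(F)\,\ttw_{<n}(\bh)\,\frac1n\,\ttw_{>n}(\bc)\,.
\]
We have $\ttw(\bh)=\sum_i\ttw_{<n}(h_1,\ldots,h_i)\,\ttw_{\geq n}(h_{i+1},\ldots,h_m)$. Inverting this convolution by \eqref{eqn:antipode} gives
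\[
\ttw_{<n}(\bh)=\sum_{i=0}^m(-1)^{m-i}\,\ttw(h_1,\ldots,h_i)\,\ttw_{\geq n}\big((h_m,\ldots,h_{i+1})^\star\big)\,.
\]
Separating the variables equal to $n$ gives
\[
\ttw_{\geq n}\big((h_m,\ldots,h_{i+1})^\star\big)=\sum_{j=i}^m n^{-h_{j+1}-\cdots-h_m}\,\ttw_{>n}\big((h_j,\ldots,h_{i+1})^\star\big)\,,
\]
and \eqref{eqn:transfer} follows.

Every non-empty index of maximal height lies in $\mathfrak G$ by \eqref{eqn:sharp}. It remains to treat $(\ba^\sharp,1,\bM^\sharp)$, where $\ba$ and $\bM\neq\varnothing$ have maximal height and $\ba$ has an odd number of even entries. The index $(\ba,1,\bM)$ is good, and $(\ba,1,\bM)^\sharp-2(\ba^\sharp,1,\bM^\sharp)$ is a combination of indices of maximal height. So $(\ba^\sharp,1,\bM^\sharp)\in\mathfrak G$.
\end{proof}

For instance, $(2,2)^\sharp=(2)^\sharp*(2)$. Thus $t^\sharp(2,2,1,\bc)$ has an explicit descent, although its index is not good.

\subsection{Three families of multiple $t$-values}\label{sec:families}
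To prove Theorem~\ref{thm:ord}, it now suffices to write each of the three initial strings explicitly as a sum of products $F*\bh$ with $F\in\mathfrak h^-$.

Let $\ba=(a_1,\ldots,a_d)$, $d\geq1$, have only even entries. From \eqref{eqn:sharp} we find $\ba^\star=2^{-d}\sum_{\bM\preceq\ba}\bM^\sharp$, and therefore
\[
\rho(\ba)\coloneqq\ba-(-1)^d\ba^\star=(-2)^{1-d}\sum_{\substack{\bM\preceq\ba\\ \ddp(\bM)\text{ odd}}}\bM^\sharp\ \in\ \mathfrak h^-\,.
\]
Subtracting \eqref{eqn:antipode} shows that
\begin{equation}\label{eqn:Sigma}
\Sigma(\ba)\coloneqq\sum_{i=0}^d(a_i,\ldots,a_1)*(a_{i+1},\ldots,a_d)=\sum_{i=1}^d\rho(a_i,\ldots,a_1)*(a_{i+1},\ldots,a_d)\,,
\end{equation}
which has the required form. Now let $a,b$ be even. We claim that
\begin{align}
(\{a\}^n)&=\frac1n\sum_{j=1}^n(-1)^{j-1}(ja)*(\{a\}^{n-j})\,,\label{eqn:fam1}\\
(\{a\}^n,b,\{a\}^n)&=\frac12\Sigma(\{a\}^n,b,\{a\}^n)-\sum_{i=1}^n(\{a\}^i)*(\{a\}^{n-i},b,\{a\}^n)\,,\label{eqn:fam2}\\
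\sum_{n\geq0}(\{a,b\}^n,a)\,z^n&=\frac12\Big(\sum_{n\geq0}\Sigma(\{a,b\}^n,a)\,z^n\Big)*\Big(\sum_{n\geq0}(\{b,a\}^n)\,z^n\Big)^{-1}\,,\label{eqn:fam3}
\end{align}
where the inverse is taken in $(\mathfrak h[[z]],*)$.

The first is Newton's identity, and $(ja)\in\mathfrak h^-$. For a palindrome $\ba$, the terms $i$ and $d-i$ in the definition of $\Sigma(\ba)$ are equal. This gives \eqref{eqn:fam2}, in which each factor $(\{a\}^i)$ is then rewritten by \eqref{eqn:fam1}. It also gives
\[
\Sigma(\{a,b\}^n,a)=2\sum_{j=0}^n(\{a,b\}^j,a)*(\{b,a\}^{n-j})\,,
\]
which is \eqref{eqn:fam3}. Theorem~\ref{thm:ord} follows from Proposition~\ref{prop:transfer}. \qed

\section{Recap of iterated integrals and their Mellin transforms}\label{sec:mellin}

Throughout, analytic statements about non-commutative series are meant coefficient by coefficient.

\subsection{The iterated integrals}
For $\theta>0$ put
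\[
v=e^{-\theta}\,,\qquad u=4\sinh^2\frac\theta2=\frac{(1-v)^2}{v}\,,\qquad c=\coth\frac\theta2=\frac{1+v}{1-v}\,.
\]
With a dot denoting $\dd/\dd\theta$, we have
\begin{equation}\label{eqn:uc}
\dot u=cu\,,\qquad c^2=1+\frac4u\,,\qquad \dot c=-\frac2u\,.
\end{equation}
We attach a function $f_w(\theta)$ to each word $w$ in $p,q$. Put $f_{q^n}=(\log u)^n/n!$ for $n\geq0$, and define the remaining functions recursively by
\[
f_{pw}=\int_0^\theta f_w\,\dd\theta\,,\qquad f_{qw}=\int_0^\theta cf_w\,\dd\theta\quad\text{(the latter when $w$ contains $p$)}\,.
\]
The function $c$ is odd with a simple pole at $0$. So by induction these integrals converge, and if $w$ contains exactly $n$ letters $p$, then near $0$
\begin{equation}\label{eqn:local}
f_w\in\theta^n\,\C\{\theta^2\}[\log\theta]=u^{n/2}\,\C\{u\}[\log u]\,,
\end{equation}
where braces denote convergent power series. The series $Y=\sum_wf_w\,w$ satisfies
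\begin{equation}\label{eqn:ode}
\dot Y=(p+cq)\,Y\,.
\end{equation}
In the coordinate $u$ we have $\dd\theta=\dd u/\sqrt{u(u+4)}$ and $c\,\dd\theta=\dd u/u$. Hence $f_w$ extends holomorphically to $\lvert\arg u\rvert<\pi$. It grows at most like a power of $\log\lvert u\rvert$ as $u\to\infty$ with $\lvert\arg u\rvert\leq\pi/2$.

\subsection{Integral representations of the half values}
If $\bk$ is admissible and $w(\bk)=qw$, then
\begin{equation}\label{eqn:reps}
t^\sharp(\bk)=2\int_0^\infty f_w\,u^{-1/2}\,\dd\theta\,,\qquad
\zeta^\sharp(\bk)=\int_0^\infty(c-1)f_w\,\dd\theta\,.
\end{equation}
To see this, write each right-hand side as an integral over $\theta_1>\theta_2>\cdots>0$ and expand
\[
2u^{-1/2}=2\sum_{n\geq0}v^{n+1/2}\,,\qquad c=1+2\sum_{n\geq1}v^n\,.
\]
All terms are positive, and integrating over $\theta_1,\theta_2,\ldots$ in turn produces the defining series.

The second formula in \eqref{eqn:reps} also holds, with shuffle regularization, when $\bk$ is an admissible index followed by one entry $1$. Indeed, if the iterated integral is truncated at $v=1-\varepsilon$, its innermost integral is
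\[
\int_v^{1-\varepsilon}\Big(\frac{\dd v}{v}+\frac{2\,\dd v}{1-v}\Big)=\log u-2\log\varepsilon+O(\varepsilon)\,.
\]
Regularization discards the multiple of $\log\varepsilon$ and leaves $f_q=\log u$.

\subsection{Mellin transforms}
Let $h$ be a linear combination of functions $c^jf_w$ with $j\geq0$. By \eqref{eqn:uc} and \eqref{eqn:ode}, this class is closed under differentiation and under division by $u$. For $\Re s>0$ define
\[
\langle h\rangle(s)\coloneqq\int_{u<1}h\,u^{-s}\,\dd\theta+\int_{u>1}h\,u^{-s}\,\dd\theta\,.
\]
The second integral converges. The first converges for $\Re s\ll0$, and is continued meromorphically to $\C$ by integrating the expansion \eqref{eqn:local} term by term. We have
\begin{equation}\label{eqn:rules}
\langle h/u\rangle(s)=\langle h\rangle(s+1)\,,\qquad \langle\dot h\rangle(s)=s\,\langle ch\rangle(s)\,.
\end{equation}
The second rule is integration by parts, in which the two boundary terms at $u=1$ cancel.

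\subsubsection*{The constant function}
Euler's beta integral gives
\[
B(s)\coloneqq\langle1\rangle(s)=\frac{\Gamma(s)\,\Gamma(\frac12-s)}{4^s\sqrt\pi}\,,\qquad \langle f_q\rangle=-B'\,.
\]
In the strip $0<\Re s<\frac32$ the function $B$ has no zero. Its only pole there is a simple one at $s=\frac12$, with residue $-\frac12$. Moreover
\begin{equation}\label{eqn:B}
B(s+1)=-\frac{s}{4s+2}\,B(s)\,,\qquad B(1)=-\frac12\,,\qquad \frac{B'(1)}{B(1)}=-2\,.
\end{equation}

\subsubsection*{Growth}
Uniformly for $\frac14\leq\Re s\leq\frac54$ and $\lvert\Im s\rvert\geq1$, we have
\begin{equation}\label{eqn:growth}
\langle f_w\rangle(s)/B(s)=O\big(\lvert\Im s\rvert^{1/2}e^{\pi\lvert\Im s\rvert/2}\big)\,.
\end{equation}
Indeed, put $g(u)=f_w/\sqrt{u(u+4)}$, and move both parts of the integral to the ray $\arg u=\phi$, where $\phi=\pm\pi/2$. The two arcs on $\lvert u\rvert=1$ cancel, so
\[
\langle f_w\rangle(s)=e^{\ii\phi(1-s)}\int_0^\infty g(re^{\ii\phi})\,r^{-s}\,\dd r\,,
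\]
with the same continuation at $0$. This last integral is a finite combination of terms $(s-s_0)^{-j}$ with $s_0$ real, plus absolutely convergent integrals. It is therefore bounded in our region. Choosing the sign of $\phi$ opposite to that of $\Im s$ gives $\langle f_w\rangle(s)=O(e^{-\pi\lvert\Im s\rvert/2})$. Stirling's formula gives $1/B(s)=O(\lvert\Im s\rvert^{1/2}e^{\pi\lvert\Im s\rvert})$, and \eqref{eqn:growth} follows.

\section{Proof of the norm formula}\label{sec:proof}

Define two meromorphic functions on $\Re s>0$, with values in $\mathcal R$, by
\[
P(s)\coloneqq\frac1{B(s)}\sum_\bL\langle f_{x_\bL}\rangle(s)\,x_\bL\,,\qquad
Q(s)\coloneqq\frac1{B(s)}\sum_\bL\langle f_{x_\bL p}\rangle(s)\,x_\bL\,.
\]
We shall find the $t$-half values in their expansions at $s=\frac12$, and the zeta-half values at $s=1$. A difference equation connects the two points.

\begin{Prop}\label{prop:diff}
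Put
\[
C(s)=1-\sum_{l\geq1}\frac{x_l}{s^l}\,,\qquad A(s)=\Big(1+\frac{2q}{2s+1}\Big)C(s)\,.
\]
Then $P(s+1)=A(s)P(s)$, $Q(s+1)=A(s)Q(s)$, and $S(A(s))\,A(s)=1$.
\end{Prop}

\begin{proof}
We first work in $\C\langle\!\langle p,q\rangle\!\rangle$, with $M=\langle Y\rangle$ and $N=\langle cY\rangle$. Apply \eqref{eqn:rules} to $h=Y$ and to $h=cY$. Using \eqref{eqn:uc} and \eqref{eqn:ode}, we obtain
\begin{align}
pM(s)+(q-s)N(s)&=0\,,\label{eqn:ibp1}\\
pN(s)+(q-s)M(s)&=(4s+2-4q)\,M(s+1)\,.\label{eqn:ibp2}
\end{align}
Eliminating $N$ gives
\[
(4s+2-4q)\,M(s+1)=-\big(s-q-p(s-q)^{-1}p\big)M(s)=-s\,C(s)M(s)\,.
\]
The multipliers on both sides lie in the subalgebra $E=\C\langle\!\langle x_1,x_2,\ldots\rangle\!\rangle$. Every word is uniquely $x_\bL$ or $x_\bL\,pq^j$, so the components of $M$ in $E$ and in $Ep$ satisfy this equation separately. Now pass to $\mathcal R$, where $q^2=0$, and divide by the first relation in \eqref{eqn:B}. This gives the two difference equations.

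By \eqref{eqn:S} we have $S(C(s))=\sum_\bM x_\bM\,s^{-\wwt(\bM)}=C(s)^{-1}$. Hence
\[
S(A(s))A(s)=C(s)^{-1}\Big(1-\frac{2q}{2s+1}\Big)\Big(1+\frac{2q}{2s+1}\Big)C(s)=1\,,
\]
again because $q^2=0$.
\end{proof}

\begin{Prop}\label{prop:values}
In the strip $0<\Re s<\frac32$ the following hold.
\begin{enumerate}
\item We have $P=1-\dfrac{B'}{B}\,q+\dfrac{R}{B}$, where $R$ is holomorphic and $2qR(\tfrac12)q=T_{\mathrm{ev}}\,q$.
\item We have $P(1)=(1+2q)\Lambda$.
\item The only singularity of $Q$ is a simple pole at $s=1$, with residue $1+2q$. Moreover $Q(\frac12)=0$ and $qQ'(\frac12)=-T_{\mathrm{od}}$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Let $R=\sum\langle f_{x_\bL}\rangle\,x_\bL$, summed over reduced $\bL$ other than $\varnothing$ and $(1)$. These words contain at least two letters $p$, so by \eqref{eqn:local} the integrals converge throughout the strip. Such a word survives in $qRq$ exactly when $\bL$ neither starts nor ends with $1$. This means that $qx_\bL=w(\bk)$ for a good admissible $\bk$. The claim now follows from \eqref{eqn:reps}.

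(ii) We show that $(1-2q)P(1)=\Lambda$. The constant term is $1$. The coefficient of $q$ is $-2-B'(1)/B(1)=0=\lambda(1)$. For the other coefficients, subtract \eqref{eqn:ibp1} from \eqref{eqn:ibp2} to get
\begin{equation}\label{eqn:at1}
(4s+2-4q)\,M(s+1)=(p-q+s)\,\langle(c-1)Y\rangle(s)\,.
\end{equation}
Let $\bL\neq\varnothing,(1)$ be reduced, and write $x_\bL=pw$ or $x_\bL=qw$. Both $x_\bL$ and $w$ contain a letter $p$. So the integrals defining $\langle(c-1)f_{x_\bL}\rangle(s)$ and $\langle(c-1)f_w\rangle(s)$ converge near $s=0$. By \eqref{eqn:reps} and its regularized form, the second one tends to $\zeta^\sharp(\bl'(\bL))$ as $s\to0$. In either case, the coefficient of $x_\bL$ on the right of \eqref{eqn:at1} tends to $-\lambda(\bL)$. Since $B(1)=-\frac12$, the coefficient on the left tends to that of $-(1-2q)P(1)$.

(iii) We have $f_p=\theta$ and $f_{qp}=2\theta+O(\theta^3)$. For every other reduced $\bL$, the word $x_\bL\,p$ contains at least three letters $p$. As $u=\theta^2(1+O(\theta^2))$, the function $BQ-(1+2q)/(2-2s)$ is holomorphic in the strip. Dividing by $B$ gives the statement about the pole. Near $s=\frac12$ we have $1/B=-2(s-\frac12)+O((s-\frac12)^2)$. Hence $Q(\frac12)=0$, and by \eqref{eqn:reps}
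\[
qQ'(\tfrac12)=-2\sum_\bL\langle f_{x_\bL p}\rangle(\tfrac12)\,qx_\bL=-T_{\mathrm{od}}\,.\qedhere
\]
\end{proof}

We now prove Theorem~\ref{thm:norm}. We use the classical fact that an entire function of period $1$ which is $o(e^{2\pi\lvert\Im s\rvert})$ is constant, as one sees from its Laurent series in $e^{2\pi\ii s}$. Put
\[
W=S(P)\,P\,,\qquad V=q\,S(P)\,Q\,.
\]
By Proposition~\ref{prop:diff} both have period $1$, so they extend meromorphically to $\C$. By \eqref{eqn:growth} both are $O(\lvert\Im s\rvert\,e^{\pi\lvert\Im s\rvert})$ for $\lvert\Im s\rvert\geq1$.

Proposition~\ref{prop:values}(i) and $q^2=0$ give
\[
W=1+\frac{R+S(R)}{B}+\frac{S(R)R}{B^2}-\Big(\frac1B\Big)'\big(qR-S(R)q\big)\,.
\]
This is holomorphic for $0<\Re s<\frac32$. Thus $W$ is entire, and so it is constant. Its values at $1$ and at $\frac12$ are
\[
W(1)=S(\Lambda)(1-2q)(1+2q)\Lambda=S(\Lambda)\Lambda\,,\qquad
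W(\tfrac12)=1+2qR(\tfrac12)-2S(R(\tfrac12))\,q\,.
\]
Equate these and multiply on the right by $q$. The result is $S(\Lambda)\Lambda q=q+T_{\mathrm{ev}}\,q$, which is the first identity.

Next, $qS(P)=q+qS(R)/B$ is holomorphic in the strip and takes the value $q$ at $s=\frac12$. By Proposition~\ref{prop:values}, $V$ vanishes at $\frac12$. Its only singularities are simple poles at the integers, with residue
\[
qS(\Lambda)(1-2q)(1+2q)=qS(\Lambda)\,.
\]
So $V-qS(\Lambda)\,\pi\cot\pi s$ is constant, and its value at $\frac12$ is $0$. Differentiating at $s=\frac12$ gives $qQ'(\frac12)=-\pi^2qS(\Lambda)$, which is the second identity. This proves Theorem~\ref{thm:norm}, and with it Theorem~\ref{thm:desc}. \qed

\begin{Rem}[Recovering Theorem~\ref{thm:chs}]
Modulo $x_1$, the product $\Pi(s)=\cdots C(s+2)C(s+1)C(s)$ converges and is bounded for $\Re s\geq\frac14$. The argument above shows that $\Pi P$ is constant, so $\Pi(\frac12)=\Pi(1)\Lambda$ modulo $x_1$. The coefficient of $x_{k_d}\cdots x_{k_1}$ in this identity is the formula of Charlton, Hoffman and Sato.
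\end{Rem}

\section{Proof of sharpness}\label{sec:sharp}

\subsection{The Galois action on multiple $t$-values}
Let $\mathcal H^1\subset\mathcal H^2$ be the weight-graded algebras of motivic MZV's and motivic alternating MZV's. Let $U$ be the pro-unipotent part of the motivic Galois group of mixed Tate motives over $\Z[\frac12]$. Let $\Psi\in\mathcal H^2\langle\!\langle e_0,e_1,e_{-1}\rangle\!\rangle$ be the generating series of motivic iterated integrals from $0$ to $1$, where $e_0$ and $e_{\pm1}$ stand for $\dd z/z$ and $\dd z/(\pm1-z)$. We use the following standard facts \cite{DG,Brown,GlanoisDescent}.
\begin{itemize}
\item The group $U$ acts on the algebra $\mathcal H^2$ and preserves $\mathcal H^1$. For $g\in U(\Q)$, let $\chi_g(\xi)\in\Q$ be the weight $0$ part of $g\xi$. Then $\Psi_g=\chi_g(\Psi)$ is group-like, and
\begin{equation}\label{eqn:ihara}
g\Psi=\Psi\big(e_0,\ \Psi_ge_1\Psi_g^{-1},\ \overline\Psi_ge_{-1}\overline\Psi_g^{\,-1}\big)\,\Psi_g\,,
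\end{equation}
where the bar interchanges $e_1$ and $e_{-1}$.
\item For each odd $r\geq1$, the Lie algebra of $U$ contains an element $\sigma_r$ which lowers the weight by $r$. These can be chosen with $\sigma_1\log^\mot2=1$ and $\sigma_r\zeta^\mot(r)=1$ for $r\geq3$. Moreover $\sigma_1\mathcal H^1=0$.
\item For $r\geq2$ we have $\zeta^\mot(\overline r)=(2^{1-r}-1)\zeta^\mot(r)$.
\end{itemize}
Call $\xi\in\mathcal H^2$ \emph{null} if $\chi_g(\xi)=0$ for all $g\in U(\Q)$.

Take non-commuting letters $\alpha,\beta$, put $y_k=\beta\alpha^{k-1}$, and substitute
\[
e_0\mapsto\begin{pmatrix}0&0\\0&2\alpha\end{pmatrix},\qquad
e_{\pm1}\mapsto\begin{pmatrix}0&\pm\beta\\0&\beta\end{pmatrix},\qquad\text{so that}\qquad
\Psi\mapsto\begin{pmatrix}1&\mathcal T-1\\0&\Phi\end{pmatrix}.
\]
Here $\mathcal T=\sum_\bk\ttw^{\,\mot}(\bk)\,y_{k_1}\cdots y_{k_d}$, by the usual definition of the motivic M$t$V's \cite{Murakami,Charlton}. Write $\mathcal T_g=\chi_g(\mathcal T)$ and $\Phi_g=\chi_g(\Phi)$. The two conjugated letters in \eqref{eqn:ihara} are sent to
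\[
\begin{pmatrix}0&\pm\mathcal T_g\,\beta\,\Phi_g^{-1}\\0&\Phi_g\,\beta\,\Phi_g^{-1}\end{pmatrix}.
\]
So the upper right entry of \eqref{eqn:ihara} reads
\begin{equation}\label{eqn:cocycle}
g\mathcal T=\mathcal T_g\cdot\vartheta_g(\mathcal T)\,,\qquad\text{where}\quad\vartheta_g(\alpha)=\Phi_g^{-1}\alpha\,\Phi_g\,,\quad\vartheta_g(\beta)=\beta\,.
\end{equation}
This is a generating series form of the coaction formulas in \cite{Murakami,Charlton}. The coefficients of $\beta$ in $\mathcal T$ and $\Phi$ are $\log^\mot2$ and $-\log^\mot2$. Hence \eqref{eqn:cocycle} gives $\sigma_1\mathcal T=2\beta\mathcal T-\mathcal T\beta$, which is Charlton's formula for $D_1$.

\begin{Prop}\label{prop:prefix}
Let $\bk$ be admissible with $k_j=1$, and put $\bk_{<j}=(k_1,\ldots,k_{j-1})$. If $\ttw^{\,\mot}(\bk)\in\mathcal H^1$, then $\ttw^{\,\mot}(\bk_{<j})$ is null. If $\ttw^{\,\mot}(\bk^\sharp)\in\mathcal H^1$, then $\ttw^{\,\mot}(\bk_{<j}^\sharp)$ is null.
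\end{Prop}

\begin{proof}
For a series $X$ in the $y_k$, write $(X\mid\bk)$ for the coefficient of $y_{k_1}\cdots y_{k_d}$. Fix $g\in U(\Q)$. By \eqref{eqn:cocycle},
\[
\sigma_1g\mathcal T=2\,\mathcal T_g\,y_1\,\vartheta_g(\mathcal T)-\mathcal T_g\,\vartheta_g(\mathcal T)\,y_1\,.
\]
The last term does not contribute to admissible indices. If $\ttw^{\,\mot}(\bk)\in\mathcal H^1$, then $\sigma_1g$ kills it, so
\[
\sum_{j\,:\,k_j=1}(\mathcal T_g\mid\bk_{<j})\,(\vartheta_g\mathcal T\mid\bk_{>j})=0\,,\qquad\text{where }\bk_{>j}=(k_{j+1},\ldots,k_d)\,.
\]
The first factor is rational. The second is $\ttw^{\,\mot}(\bk_{>j})$ plus terms of lower weight, and $\ttw^{\,\mot}(\bk_{>j})\neq0$ since its period is positive. The weights of the $\bk_{>j}$ are distinct, so all the first factors vanish.

For the second statement, note that the terms of $\bk^\sharp$ in which the entry $k_j=1$ is not merged add up to $2(\bk_{<j}^\sharp,1,\bk_{>j}^\sharp)$. The same argument therefore applies.
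\end{proof}

\subsection{Terms of lowest depth}
For odd $r\geq3$, formula \eqref{eqn:cocycle} gives $\sigma_r\mathcal T=\tau_r\mathcal T+\partial_r\mathcal T$. Here $\partial_r$ is the derivation with $\partial_r\alpha=[\alpha,\psi_r]$ and $\partial_r\beta=0$, and $\tau_r$, $\psi_r$ are obtained by applying $\sigma_r$ to the weight $r$ parts of $\mathcal T$, $\Phi$. The element $\psi_r$ is a Lie polynomial. So, modulo terms of degree $\geq2$ in $\beta$,
\[
\tau_r\equiv(2^r-1)\,y_r\,,\qquad \psi_r\equiv\operatorname{ad}(\alpha)^{r-1}\beta\,.
\]
As in \cite{BrownDepth}, encode $y_{k_1}\cdots y_{k_d}$ by the monomial $z_1^{k_1-1}\cdots z_d^{k_d-1}$. The part of $\tau_r+\partial_r$ which raises the depth by exactly $1$ is then
\begin{equation}\label{eqn:L}
\begin{aligned}
(L_rF)(z_1,\ldots,z_d)={}&\big(2(2z_1)^{r-1}-z_1^{r-1}\big)F(z_2,\ldots,z_d)\\
&+\sum_{i=1}^{d-1}(z_i-z_{i+1})^{r-1}\big(F(\ldots,\widehat{z_{i+1}},\ldots)-F(\ldots,\widehat{z_i},\ldots)\big)\,,
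\end{aligned}
\end{equation}
where a hat marks an omitted variable. The remaining parts raise the depth by more.

Let $\mathcal F_d$ be the $\Q$-span of the polynomials $L_{r_1}\cdots L_{r_d}1$, with all $r_i\geq3$ odd. Let $\ba$ have depth $d$ and weight $r_1+\cdots+r_d$. Then $\sigma_{r_d}\cdots\sigma_{r_1}$ sends $\ttw^{\,\mot}(\ba)$ to the coefficient of the monomial of $\ba$ in $L_{r_1}\cdots L_{r_d}1$. It kills the values of the same weight and smaller depth. It also kills every null element of this weight, as one sees by taking for $g$ a product of elements $\exp(\varepsilon_i\sigma_{r_i})$. We conclude that
\begin{equation}\label{eqn:test}
\text{if the monomial of $\ba$ occurs in some $F\in\mathcal F_d$, then neither $\ttw^{\,\mot}(\ba)$ nor $\ttw^{\,\mot}(\ba^\sharp)$ is null.}
\end{equation}

For a pattern $\kappa$ of length $d$, let $F^\kappa$ be the sum of those terms of $F$ whose index has pattern $\kappa$. It is computed one variable at a time. For $\kappa_i=1$ we set $z_i=0$. For $\kappa_i=\pe$ we take the odd part in $z_i$. For $\kappa_i=\po$ we take the even part in $z_i$ and subtract the value at $z_i=0$.

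\begin{Prop}\label{prop:pattern}
Let $\kappa$ be a good pattern of length $d\geq0$ with an even number of symbols $\pe$. Then some element of $\mathcal F_d$ has a term with pattern $\kappa$.
\end{Prop}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. For $d\geq1$, define a pattern $\kappa'$ by changing the beginning of $\kappa$ according to the rules
\[
(\po,\ldots)\mapsto(\ldots)\,,\quad(\pe,1,\ldots)\mapsto(\pe,\ldots)\,,\quad(\pe,\po,\ldots)\mapsto(\pe,\ldots)\,,\quad(\pe,\pe,\ldots)\mapsto(\po,\ldots)\,.
\]
Exactly one rule applies, and $\kappa'$ again satisfies the hypotheses. Choose $F\in\mathcal F_{d-1}$ with $G\coloneqq F^{\kappa'}\neq0$. Fix algebraically independent real numbers $\xi_1,\ldots,\xi_d>0$.

The number $(L_rF)^\kappa(\xi_1,\ldots,\xi_d)$ is a fixed combination of values of $L_rF$ at points with $z_i\in\{0,\pm\xi_i\}$. By \eqref{eqn:L} it is a finite sum $\sum_{\ell>0}a_\ell\,\ell^{\,r-1}$, where the $a_\ell$ do not depend on the odd number $r\geq3$. By Vandermonde's determinant it suffices to find one $a_\ell\neq0$.

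If $\kappa$ starts with $\po$, take $\ell=2\xi_1$. Only the term containing $(2z_1)^{r-1}$ contributes, and $a_\ell=2G(\xi_2,\ldots,\xi_d)\neq0$.

If $\kappa$ starts with $(\pe,1)$, take $\ell=\xi_1$. After setting $z_2=0$ and taking the odd part in $z_1$, only the term $z_1^{r-1}F(z_1,z_3,\ldots,z_d)$ contributes. So $a_\ell=G(\xi_1,\xi_3,\ldots,\xi_d)\neq0$.

In the other two cases take $\ell=\lvert\xi_1-\xi_2\rvert$. Only the summand $i=1$ contributes, at the points with $(z_1,z_2)=\pm(\xi_1,\xi_2)$. We find
\[
a_\ell=\tfrac12\big(G(\xi_1,\xi_3,\ldots,\xi_d)-G(\xi_2,\xi_3,\ldots,\xi_d)\big)\,.
\]
This is non-zero, because $G$ is a non-zero rational polynomial divisible by its first variable.
\end{proof}

\subsection{Conclusion of the proof}
For Theorem~\ref{thm:sharp}(i), take the first $1$ in the given pattern which is preceded by an even number of symbols $\pe$. Let $\kappa$ be the part of the pattern before it. Proposition~\ref{prop:pattern} applies to $\kappa$. So by \eqref{eqn:test} there is an index $\ba$ with pattern $\kappa$ such that $\ttw^{\,\mot}(\ba^\sharp)$ is not null. By Proposition~\ref{prop:prefix}, every admissible $\bk=(\ba,1,\ldots)$ has $\ttw^{\,\mot}(\bk^\sharp)\notin\mathcal H^1$.

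For (ii), suppose that $\ttw^{\,\mot}(\bk)\in\mathcal H^1$, and apply Proposition~\ref{prop:prefix}. The constant $1$ is not null, so $k_1\neq1$. If $k_2=1$, then $k_1$ is even, by \eqref{eqn:test} in depth $1$.

Suppose that $k_3=1$, so that $\ttw^{\,\mot}(k_1,k_2)$ is null. If $r=k_1+k_2$ were odd, this value would be congruent to $-\frac12\ttw^{\,\mot}(r)$ modulo products \cite[Corollary 4.2]{XZ}, and $\sigma_r$ would not kill it. So $k_1\equiv k_2\pmod2$, and in particular $k_2\neq1$. For odd $r,r'\geq3$ with $r+r'=k_1+k_2$, the coefficient of $z_1^{k_1-1}z_2^{k_2-1}$ in $L_rL_{r'}1$ is
\[
(2^{r'}-1)\bigg((2^r-1)\,\delta_{r,k_1}+(-1)^{k_1-1}\bigg\{\binom{r-1}{k_2-1}-\binom{r-1}{k_1-1}\bigg\}\bigg)\,.
\]
If $k_1,k_2$ are odd, this is positive for $r=k_1$. If they are even and distinct, it is non-zero for $r=\min(k_1,k_2)+1$. By \eqref{eqn:test}, $k_1$ and $k_2$ are therefore equal and even.

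Hence either $\bk$ has maximal height, or it is $(a,1,\bc)$ or $(a,a,1,\bc)$ with $a$ even and $\bc$ of maximal height. This completes the proof of Theorem~\ref{thm:sharp}. \qed

\begin{thebibliography}{99}

\bibitem{AC} K.~C. Au and S.~Charlton, \emph{Creative telescoping and generating functions of (variants of) multiple zeta values}, preprint, 2024.

\bibitem{Brown} F.~Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math. \textbf{175} (2012), 949--976.

\bibitem{BrownDepth} F.~Brown, \emph{Depth-graded motivic multiple zeta values}, Compos. Math. \textbf{157} (2021), 529--572.

\bibitem{Charlton} S.~Charlton, \emph{On motivic multiple $t$ values, Saha's basis conjecture, and generators of alternating MZV's}, arXiv:2112.14613.

\bibitem{CH} S.~Charlton and M.~E. Hoffman, \emph{Symmetry results for multiple $t$-values}, arXiv:2204.14183.

\bibitem{CHS} S.~Charlton, M.~E. Hoffman and N.~Sato, \emph{An explicit Galois descent for multiple $t$-values of maximal height}, arXiv:2605.10262.

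\bibitem{DG} P.~Deligne and A.~B. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 1--56.

\bibitem{GlanoisDescent} C.~Glanois, \emph{Motivic unipotent fundamental groupoid of $\mathbb G_m\setminus\mu_N$ for $N=2,3,4,6,8$ and Galois descents}, arXiv:1411.4947.

\bibitem{GlanoisBasis} C.~Glanois, \emph{Unramified Euler sums and Hoffman $\star$ basis}, arXiv:1603.05178.

\bibitem{HS} M.~Hirose and N.~Sato, \emph{Iterated beta integrals}, arXiv:2603.25717.

\bibitem{Hoffman} M.~E. Hoffman, \emph{An odd variant of multiple zeta values}, Commun. Number Theory Phys. \textbf{13} (2019), 529--567.

\bibitem{HI} M.~E. Hoffman and K.~Ihara, \emph{Quasi-shuffle products revisited}, J. Algebra \textbf{481} (2017), 293--326.

\bibitem{Murakami} T.~Murakami, \emph{On Hoffman's $t$-values of maximal height and generators of multiple zeta values}, Math. Ann. \textbf{382} (2022), 421--458.

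\bibitem{XZ} C.~Xu and J.~Zhao, \emph{Ramified and unramified motivic multiple $t$-, $T$- and $S$-values}, arXiv:2310.16041.

\bibitem{XZmixed} C.~Xu and J.~Zhao, \emph{Unramified motivic multiple mixed values via Galois descent: classification and infinite families}, arXiv:2607.23455.

\bibitem{Yamamoto} S.~Yamamoto, \emph{Interpolation of multiple zeta and zeta-star values}, J. Algebra \textbf{385} (2013), 102--114.

\bibitem{Zhao} J.~Zhao, \emph{Identity families of multiple harmonic sums and multiple zeta star values}, J. Math. Soc. Japan \textbf{68} (2016), 1669--1694.

\end{thebibliography}

\end{document}
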